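\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of Eigenvector Non-localization on High Girth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ganguly and Srivastava showed that if an eigenvector of a $(d+1)$-regular graph of girth $g$ has an $\e$ fraction of its $\ell_2^2$ mass on $k$ vertices, then $g=O(\log_d(k/\e)/\e)$. We prove the bound $g=O(\log_d(dk)/\e)$ by counting walks and applying the Cauchy--Schwarz inequality, with no Fej\'er kernel and no spectral decomposition. Their theorem is stated with the explicit exponent $\e g/4$, but their argument yields at most $\e g/16$. We obtain $\e g/10$ for every eigenvalue. A variant gives the stated inequality for fixed $\e<1$, except possibly for eigenvalues within $O_{d,\e}(g^{-2})$ of $\pm2\sqrt d$. We do not recover the constant $1/4$ in that window.
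\end{abstract}

\section{Introduction}
How much of an adjacency eigenvector can sit on a few vertices? For regular graphs, the question has been studied in two settings.\\

\noindent 1. {\bf Random graphs.} Here the bulk eigenvectors are almost flat. For large fixed degree, Bauerschmidt, Huang and Yau \cite{bhy} bound their entries by $|V|^{-1/2}$ up to logarithmic factors.\\

\noindent 2. {\bf Deterministic graphs with few short cycles.} These serve as discrete models of negatively curved manifolds. Anantharaman and Le Masson \cite{alm} proved that most eigenvectors equidistribute if the graph is also an expander. Brooks and Lindenstrauss \cite{bl} proved that every eigenvector is spread out: on a $(d+1)$-regular graph of girth $g$, a set carrying an $\e$ fraction of the mass has size $\Omega_{d,\e}(d^{c\e^2g})$, with $c>0$ absolute.\\

This note concerns the improvement from $\e^2$ to $\e$ due to Ganguly and Srivastava \cite{gs}. Throughout, $G$ is a finite $(d+1)$-regular graph\footnote{We assume $d\ge2$. For $d=1$, inequality \eqref{eqn:gs} is trivial.} with girth $g$ and adjacency matrix $A$, and $v$ is a unit vector with $Av=\lambda v$. The set $S$ of vertices satisfies $\|v_S\|_2^2\ge\e>0$. Theorem 1.2 of \cite{gs} asserts that
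\begin{equation}\label{eqn:gs}
|S|\ge\frac{\e\, d^{\e g/4}}{2d^2}.
\end{equation}

\begin{remark}[The Constant in the Exponent]\label{rem:const}
The proof in the arXiv text of \cite{gs} takes $m=\lceil4/\e\rceil+4$ and $r<g/2m$. Its Lemma 2.2 bounds the relevant operator norm by $2(d-1)d^{-r/2}$, and the proof then replaces $d^{-r/2}$ by $d^{1-\e g/4}$. However, $r/2<\e g/(16+16\e)$. What the argument supports is therefore \eqref{eqn:gs} with exponent $\e g/(16+16\e)$ at best. We know of no complete proof of \eqref{eqn:gs} with the constant $1/4$.
\end{remark}

Our main contribution is a short proof of the following bound, given in Section \ref{sec:all}. It implies \eqref{eqn:gs} with the exponent corrected as in Remark \ref{rem:const}.\footnote{Put $x=\e g/(16+16\e)$. If $\e d^x/(2d^2)\le1$, there is nothing to prove. Otherwise $d^x>8$, and the ratio of the bound in Theorem \ref{thm:main} to $\e d^x/(2d^2)$ is at least $8^{0.6+1.6\e}/(24\e)>1$.}

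\begin{theorem}\label{thm:main}
For every eigenvalue $\lambda$,
$$|S|\ge\frac{d^{\e g/10}}{48\,d^{3/2}}.$$
\end{theorem}

Equivalently, $g\le(10\log_d(48|S|)+15)/\e$. The examples in \cite{gs}, improved by Alon, Ganguly and Srivastava \cite{ags}, show that this has the right order of magnitude.

In Section \ref{sec:quarter} we change the test vector slightly and reach the exponent stated in \eqref{eqn:gs}. The price is a factor depending on the distance from $\lambda$ to $\pm2\sqrt d$.

\begin{theorem}\label{thm:quarter}
Let $\sigma=\sqrt{1-\lambda^2/(4d)}$ if $|\lambda|<2\sqrt d$, and let $\sigma=1$ otherwise. Then
$$|S|\ge\frac{d^{\e g/(3+\e)}}{280\,d^{2+2/\sigma}}.$$
In particular, \eqref{eqn:gs} holds exactly as stated whenever $\e(1-\e)g\sigma\ge160$.
\end{theorem}

\begin{remark}[What Is Not Proved]
We do not prove \eqref{eqn:gs} with its stated constants when $\e(1-\e)g\sigma<160$. For fixed $\e<1$ and large $g$, this leaves only the eigenvalues with $0<2\sqrt d-|\lambda|=O_{d,\e}(g^{-2})$. Theorem \ref{thm:main} still applies to them.
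\end{remark}

\begin{remark}[Relation to Earlier Proofs]
The use of Chebyshev polynomials with degrees in a sparse progression comes from \cite{bl}. Both \cite{bl} and \cite{gs} assemble them into a Fej\'er kernel, which must be large at $\lambda$ and bounded below on the whole spectrum. Thomas \cite{thomas} adapts that method to hyperbolic surfaces. We use a squared norm instead, so no such lower bound has to be arranged.

The closest precedent is the work of Brooks and Le Masson \cite{blm} on $\ell_p$ norms. Our choice of coefficients and the expansion of the square by the product formula appear there. So does the lower bound on a sum of squared cosines, which they take from \cite{blml}. They sum over consecutive even degrees, and so need interpolation and a separate analysis of the spectrum outside $[-2\sqrt d,2\sqrt d]$. Passing to a sparse progression removes both steps. The other ingredients we add are the use of degrees between $g/2$ and $g$, and the test vector of Section \ref{sec:quarter}. The absence of a prefactor $\e$ in our bounds is minor: enlarging $m$ in \cite{gs} would also remove it.
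\end{remark}

\subsection{The idea in the case $\e=1$}
Let $T_n$ be the Chebyshev polynomial given by $T_n(\cos\theta)=\cos n\theta$, for $n\in\Z$. Thus
$$T_{-n}=T_n,\qquad 2T_iT_j=T_{i+j}+T_{i-j}.$$
Put $X=A/(2\sqrt d)$ and $y=\lambda/(2\sqrt d)$. Lemma \ref{lem:entries} will show that the entries of $T_n(X)$ are at most $d^{1-r/2}$ in absolute value when $r\le n\le g-r$.

Suppose $v$ is supported on $S$, and take $r=\lfloor g/3\rfloor$. For $n=r$ and $n=2r$ we get
$$|T_n(y)|=|\langle v,T_n(X)v\rangle|\le d^{1-r/2}\|v\|_1^2\le d^{1-r/2}|S|.$$
Since $T_{2r}=2T_r^2-1$, one of these two values is at least $1/2$. Hence $|S|\ge d^{r/2-1}/2$. For this case see also \cite[Section 1.1]{gs} and Le Masson and Sabri \cite{lms}, who have better constants.

For general $\e$, let $u=v1_S$. If $S$ is small, the same entry bound makes $u,T_r(X)u,T_{2r}(X)u,\ldots$ almost orthogonal. Yet a fixed proportion of these vectors have correlation of order at least $\sqrt\e$ with $v$. By Bessel's inequality there can be only $O(1/\e)$ of them. The next section makes this precise.

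\section{The Bound for All Eigenvalues}\label{sec:all}
The girth is used only in the following lemma. For even $|n|<g/2$ it is essentially \cite[Lemma 1]{bl}. As in \cite{gs}, we prove it through non-backtracking walks (cf.\ \cite{abls}).

\begin{lemma}[Entries of Chebyshev Polynomials]\label{lem:entries}
For every $n\in\Z$, the entries of $T_n(X)$ have absolute value at most $d^{1-\min(|n|,\,g-|n|)/2}$.
\end{lemma}
\begin{proof}
We may assume $n\ge1$. Let $B_l(x,z)$ count the non-backtracking walks of length $l$ from $x$ to $z$. Adding one step to a walk shows that $AB_0=B_1$, that $AB_1=B_2+(d+1)B_0$, and that $AB_l=B_{l+1}+dB_{l-1}$ for $l\ge2$. So the sums $W_n=B_n+B_{n-2}+\cdots$, with $W_{-1}=0$, satisfy $W_{n+1}=AW_n-dW_{n-1}$. It follows that
$$2d^{n/2}T_n(X)=W_n-dW_{n-2},$$
because both sides obey this recurrence and they agree for $n=1,2$.

Let $h$ be the largest integer below $g/2$. Two vertices are joined by at most one non-backtracking walk of length at most $h$. Hence such a walk of length $l>h$ from $x$ to $z$ is determined by its first $l-h$ steps, for which there are $d^{l-h}+d^{l-h-1}$ choices. Summing over $l$, we find that the entries of $W_n$ are at most $1$ if $n\le h$, and at most $1+(1+d+\cdots+d^{n-h})\le2d^{n-h}$ if $n>h$. The entries of $W_n$ and $dW_{n-2}$ therefore lie in $[0,2d^{\max(1,n-h)}]$. Now divide by $2d^{n/2}$ and use $h\ge g/2-1$.
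\end{proof}

Let $u=v1_S$ and $k=|S|$. The lower bounds displayed in our two theorems increase with $\e$, so in proving them we may assume $\e=\|u\|_2^2=\langle u,v\rangle$. Define
$$a_n=\langle u,T_n(X)u\rangle,$$
so that $a_0=\e$ and $a_{-n}=a_n$. Since $\|u\|_1^2\le k\e$, Lemma \ref{lem:entries} gives
\begin{equation}\label{eqn:an}
|a_n|\le\e k\,d^{1-\min(|n|,\,g-|n|)/2}.
\end{equation}
We will sum this along a progression. If $r\ge2$ and $mr\le g$, then $d^{-r/2}\le1/2$, and so
\begin{equation}\label{eqn:geo}
\sum_{j=1}^{m-1}d^{-\min(jr,\,g-jr)/2}\le\sum_{j=1}^{m-1}\left(d^{-jr/2}+d^{-(m-j)r/2}\right)\le4d^{-r/2}.
\end{equation}

\begin{lemma}[Test Vectors]\label{lem:cs}
If $c:\Z\to\R$ is finitely supported and $c_{-n}=c_n$, then
$$\e^2\Big(\sum_nc_nT_n(y)\Big)^2\le\sum_{i,j}c_ic_j\,a_{i-j}.$$
\end{lemma}
\begin{proof}
Let $w=\sum_nc_nT_n(X)u$. Since $Xv=yv$, we have $\langle w,v\rangle=\e\sum_nc_nT_n(y)$. By the product formula and the symmetry of $c$,
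$$\|w\|_2^2=\frac12\sum_{i,j}c_ic_j(a_{i+j}+a_{i-j})=\sum_{i,j}c_ic_j\,a_{i-j}.$$
The claim is the Cauchy--Schwarz inequality $|\langle w,v\rangle|^2\le\|w\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m$ be the largest odd integer not exceeding $5/\e$. Then $m\ge5$ and $\e m>5m/(m+2)\ge25/7$. Let $r=\lfloor g/m\rfloor$, so that $r>\e g/5-1$. If $r<2$, the claimed bound is less than $1$, so assume $r\ge2$.

Let $I$ be the $m$-term progression with difference $r$ centered at $0$. Take $c_n=T_n(y)$ for $n\in I$ and $c_n=0$ otherwise, and put $\Lambda=\sum_{n\in I}T_n(y)^2$. Lemma \ref{lem:cs} and the inequality $|c_ic_j|\le(c_i^2+c_j^2)/2$ give
$$\e^2\Lambda^2\le\Lambda\Big(\e+2\sum_{j=1}^{m-1}|a_{jr}|\Big).$$
By \eqref{eqn:an} and \eqref{eqn:geo},
\begin{equation}\label{eqn:key}
\e\Lambda\le1+8k\,d^{1-r/2}.
\end{equation}

It remains to bound $\Lambda$ from below. If $|y|\ge1$, then $|T_n(y)|\ge1$ for all $n$, so $\Lambda\ge m$. Otherwise write $y=\cos\theta$, and let $\phi\in[0,\pi/2]$ be the distance from $r\theta$ to $\pi\Z$. Then
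$$\Lambda=\sum_{|j|<m/2}\cos^2j\phi=\frac m2+\frac{\sin m\phi}{2\sin\phi},$$
with the value $m$ at $\phi=0$. The last term can be negative only if $\phi>\pi/m$. In that case $m\sin\phi\ge m\sin(\pi/m)\ge5\sin(\pi/5)>2.9$. In all cases, therefore,
$$\e\Lambda\ge\e m\left(\frac12-\frac1{5.8}\right)\ge\frac{25}7\cdot\frac{19}{58}>\frac76.$$
Now \eqref{eqn:key} yields $k\ge d^{r/2-1}/48\ge d^{\e g/10-3/2}/48$.
\end{proof}

\section{The Exponent $1/4$ Away from the Edges}\label{sec:quarter}
The preceding proof loses a constant factor because $\cos^2n\theta$ may be small. We recover the missing $\sin^2n\theta$ from the identity
\begin{equation}\label{eqn:trig}
\cos(n-s)\theta-\cos(n+s)\theta=2\sin n\theta\,\sin s\theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:quarter}]
Let $m=\lfloor(3+\e)/(2\e)\rfloor$, so that $m\ge2$ and $\e>3/(2m+1)$. Let $r$ be the largest even integer not exceeding $g/m$. Then $r/2>\e g/(3+\e)-1$, and as before we may assume $r\ge2$. Let $I$ be the $m$-term progression with difference $r$ centered at $0$. It consists of integers because $r$ is even.

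If $|y|\ge1$, the derivation of \eqref{eqn:key} applies to this $I$, and $\e\Lambda\ge\e m>6/5$. Hence $k\ge d^{r/2-1}/40$, which is enough.

Now let $y=\cos\theta$ with $0<\theta<\pi$, so that $\sigma=\sin\theta$. Put $\vartheta=\min(\theta,\pi-\theta)$ and $s=\lceil\pi/(3\vartheta)\rceil$. Then $s\vartheta\in[\pi/3,2\pi/3]$, so $\sin^2s\theta\ge3/4$. Also $s\le2/\sigma$: either $s=1$, or $\vartheta<\pi/3$ and $s\sigma<\pi/3+\sin\vartheta<2$.

Write $\delta_n$ for the indicator sequence of $n$. For $n\in I$ define
$$b^n=\cos(n\theta)\,\delta_n+\frac{\sin n\theta}{2\sin s\theta}\,(\delta_{n-s}-\delta_{n+s}).$$
The sequence $c=\sum_{n\in I}b^n$ is even. By \eqref{eqn:trig}, each $b^n$ contributes exactly $1$ to $\sum_lc_lT_l(y)$. With the notation $Q(b,b')=\sum_{i,j}b_ib'_j\,a_{i-j}$, Lemma \ref{lem:cs} becomes
\begin{equation}\label{eqn:blocks}
\e^2m^2\le\sum_{n,n'\in I}Q(b^n,b^{n'}).
\end{equation}

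\noindent{\em Diagonal terms.} Lemma \ref{lem:cs}, applied to $(\delta_s+\delta_{-s})/2$, gives $(a_0+a_{2s})/2\ge\e^2\cos^2s\theta$. Hence
$$\frac{a_0-a_{2s}}{2\sin^2s\theta}\le\e\left(\e+\frac{1-\e}{\sin^2s\theta}\right)\le\e\,\frac{4-\e}3.$$
The cross terms in $Q(b^n,b^n)$ cancel because $a_s=a_{-s}$. As $(4-\e)/3\ge1$, we obtain
$$Q(b^n,b^n)=\e\cos^2n\theta+\frac{a_0-a_{2s}}{2\sin^2s\theta}\,\sin^2n\theta\le\e\,\frac{4-\e}3.$$

\noindent{\em Off-diagonal terms.} By Cauchy--Schwarz, $\|b^n\|_1^2\le1+1/\sin^2s\theta\le7/3$. If $|n-n'|=jr$, then $Q(b^n,b^{n'})$ involves only those $a_l$ for which $|l|$ is within $2s$ of $jr$. So \eqref{eqn:an} and \eqref{eqn:geo} give, for each $n\in I$,
$$\sum_{n'\ne n}|Q(b^n,b^{n'})|\le\frac73\,\e k\,d^{1+s}\cdot8d^{-r/2}.$$

Substituting both estimates into \eqref{eqn:blocks} and multiplying by $3/(\e m)$, we get
$$56k\,d^{1+s-r/2}\ge(3m+1)\e-4>\frac{9m+3}{2m+1}-4\ge\frac15.$$
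Thus $k\ge d^{r/2-1-s}/280$, which proves the first assertion.

For the second, apply the first with the originally given $\e$. If $\e(1-\e)g\sigma\ge160$, then
$$\frac{\e g}{3+\e}-\frac{\e g}4\ge\frac{\e(1-\e)g}{16}\ge\frac{10}\sigma\ge\frac2\sigma+8.$$
Since $d^8/280>1/2$, inequality \eqref{eqn:gs} follows.
\end{proof}

\end{document}
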